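# From necklace minors to cluster localizations: splicing braid varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the open subsets of a braid variety on which a necklace of generalized minors does not vanish. We show that each is obtained by freezing variables in a single cluster, and that the resulting cluster structure is that of a product of two smaller braid varieties. This proves the splicing conjecture of Gorsky, Kim, Scroggin and Simental, and extends it from $SL_n$ to every simple group. As a further application, a cluster monomial on an open Richardson variety restricts to zero or to a cluster monomial on every stratum of its boundary.

## 1. Introduction

Let $G$ be a simply connected simple complex group with Weyl group $W$, and let $\beta$ be a word in the simple reflections. The braid variety $X(\beta)$ parametrizes chains of flags $(F_0,\dots,F_\ell)$ of type $\beta$ with fixed opposite ends. Open Richardson varieties and open positroid varieties are examples. Each $X(\beta)$ carries a cluster structure [CGGLSS, GLSB], and a basic question is how the cluster structures on different braid varieties are related.

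The open sets we use have analogues in the theory of quantum matrices. Casteels and Fryer [CF] showed that the Grassmann necklace of a stratum is a *separating set*: inverting its minors removes exactly the strata whose closures miss the given one. They read these minors off a Cauchon diagram and identified them with the generalized minors $\Delta_{v\varpi_i}$ of one permutation $v$. Fryer and Yakimov constructed such sets in all types, and suggested that inverting them should amount to inverting cluster variables in some non-initial seed [FY, §2.4].

The same minors can be evaluated on any flag of a chain. For $v\in W$ and $0\le r\le\ell$, put
$$U_{r,v}(\beta)=\{(F_0,\dots,F_\ell)\in X(\beta):\ \Delta_{v\varpi_i}(F_r)\neq0\text{ for all }i\}.$$
We call the $\Delta_{v\varpi_i}(F_r)$ *necklace minors*. For fixed $r$, these sets cover $X(\beta)$.

For $G=SL_n$, Gorsky, Kim, Scroggin and Simental [GKSS] constructed a *splicing isomorphism* from $U_{r,v}(\beta)$ to a product $X(\beta_1)\times X(\beta_2)$. They conjectured that $U_{r,v}(\beta)$ is obtained by freezing variables in one cluster, and that this isomorphism is quasi-cluster. They verified this in special cases, including double Bott–Samelson varieties, following earlier work on positroid varieties [GS]. To our knowledge the general case has remained open. We prove it for every $G$; the terminology is explained in §2.

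**Theorem 1.1** (Theorem 3.5). *Suppose that $U=U_{r,v}(\beta)$ is nonempty.*

1. *There is a seed of $X(\beta)$ and a set $S$ of its mutable indices such that $U=\{x_s\ne0\text{ for all }s\in S\}$. Up to scalars, the necklace minors are cluster monomials in this seed.*
2. *$\mathcal O(U)$ is the cluster algebra obtained by freezing $S$.*
3. *Every splicing isomorphism $U\to X(\beta_1)\times X(\beta_2)$ is a quasi-cluster isomorphism.*

The proof involves no explicit mutation sequence. We build a single cluster torus inside $U$ by reading $\beta$ one letter at a time and making one of two moves. The choice of move agrees with the rule that colours the squares of a Cauchon diagram. A 2-form then forces the exchange relations to agree.

One of the two moves also controls the boundary of $X(\beta)$. For the open Richardson varieties $R_{u,w}$ this gives our second result.

**Theorem 1.2** (Corollary 5.2). *Let $u\le u'\le w'\le w$. For every seed $\Sigma$ of $R_{u,w}$ there is a seed $\Sigma'$ of $R_{u',w'}$ with the following property. If a section of a line bundle on $\overline{R_{u,w}}$ is a cluster monomial in $\Sigma$, then its restriction to $R_{u',w'}$ is zero or a cluster monomial in $\Sigma'$.*

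The closest earlier work on this question is Qin's theory of freezing operators [Q], which we use. Factorizations of particular minors into cluster variables appear in [GLSB, SSB].

The paper is arranged in four further sections. In §2 we collect the results that we quote. In §3 we reduce Theorem 1.1 to the existence of one torus, and construct it. In §4 we treat boundary strata, and in §5 we specialize to Richardson varieties and Grassmann necklaces.

## 2. Background and Notation

### 2.1. Notation

Let $B,B^-$ be opposite Borel subgroups with unipotent radicals $N,N^-$, and let $H=B\cap B^-$. Write $w_0$ for the longest element of $W$. For $w\in W$ we put
$$w^*=w_0ww_0,\qquad \bar w=w_0w^{-1},$$
and we define $i^*$ by $s_{i^*}=s_i^*$. The symbols $\underline w$ and $\dot w$ denote a reduced word for $w$ and a representative in $G$. Using the root homomorphisms $\varphi_i:SL_2\to G$, set
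$$e_i(z)=\varphi_i\begin{pmatrix}1&z\\0&1\end{pmatrix},\quad f_i(t)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad M_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix}=e_i(z)\dot s_i .$$

A *flag* is a point of $G/B$. We write $\operatorname{pos}(gB,hB)=w$ if $g^{-1}h\in BwB$, and call the flags *opposite* if $w=w_0$. The minors $\Delta_{v\varpi_i}(F)$ are all nonzero exactly when $F$ is opposite to $vw_0B$.

A *chain of type* $\beta=(i_1,\dots,i_\ell)$ is a sequence of flags with $\operatorname{pos}(F_{j-1},F_j)=s_{i_j}$. The ends of a chain of type $\underline w$ are in position $w$. Conversely, two flags in position $w$ are joined by a unique chain of type $\underline w$, which we call a *geodesic*.

Let $\delta(\beta)$ be the Demazure product of $\beta$. A chain is *generic* if $\operatorname{pos}(F_0,F_j)=\delta(i_1,\dots,i_j)$ for all $j$. This property is invariant under $G$.

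### 2.2. Cluster varieties

Our cluster algebras are skew-symmetrizable and of geometric type, with frozen variables inverted. A seed $\Sigma$ has a cluster $(x_j)$ and an exchange matrix $(b_{jk})$ with columns indexed by the mutable $k$. Put
$$\hat y_k=\prod_jx_j^{b_{jk}},\qquad \partial_k=x_k\,\partial/\partial x_k .$$

**Definition 2.1.** In this paper a *cluster variety* is a smooth irreducible affine variety $Y$, with a cluster algebra structure on $\mathcal O(Y)$ and a regular 2-form $\omega_Y$, such that in every seed:

- the mutable variables are pairwise non-associate primes;
- for each mutable $k$, $\ \omega_Y(\partial_k,\cdot)=d_k\,d\log\hat y_k$ for some real $d_k>0$.

A product of cluster varieties is a cluster variety, with the sum of the two forms. So is $\mathbb C^\times$, with one frozen variable.

The *cluster torus* $T_\Sigma$ is the complement of the prime divisors $D_k=\{x_k=0\}$. The units on $T_\Sigma$ are the scalar multiples of Laurent monomials, and every such unit $f$ satisfies
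$$\partial_k\log f=\operatorname{ord}_{D_k}f. \tag{2.1}$$
Hence a regular function on $Y$ is a scalar multiple of a cluster monomial in $\Sigma$ if and only if it has no zeros on $T_\Sigma$. We allow negative powers of frozen variables in cluster monomials. A section of a line bundle is called a *cluster monomial in* $\Sigma$ if it has no zeros on $T_\Sigma$.

**Lemma 2.2.** *The exponent vector of $\hat y_k$ is primitive, and $\hat y_k=-1$ at the generic point of $D_k$.*

*Proof.* Write the exchange relation as $x_kx_k^\dagger=P$, where $P=P_++P_-$ and $\hat y_k=P_+/P_-$. The monomials $P_\pm$ are prime to $x_k$, which gives the second claim.

The exponent vector is nonzero because $x_k$ is not a unit. If it is divisible by $d>1$, then $P$ is a product of $d$ binomials, and $x_k$ divides one of them, say $Q$. The regular function $Q/x_k=x_k^\dagger Q/P$ is then not Laurent in the mutated cluster, a contradiction. ∎

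**Definition 2.3.** Let $Y\hookrightarrow X$ be an open immersion of cluster varieties. A seed $\Sigma'$ of $Y$ *matches* a seed $\Sigma$ of $X$ if there is a set $S$ of mutable indices of $\Sigma$ such that:

- $Y=\{x_s\neq0\text{ for all }s\in S\}$;
- the mutable indices of $\Sigma'$ correspond bijectively to the mutable indices $k\notin S$, with $x'_k/x_k\in\mathcal O(Y)^\times$ and $\hat y'_k=\hat y_k$.

The immersion is a *cluster localization* if some pair of seeds match.

Matching seeds have the same torus. They still match after simultaneous mutation at $k\notin S$. Indeed, $b_{jk}=\operatorname{ord}_{D_j}\hat y_k$ for mutable $j$, so the exchange matrices agree on the mutable indices outside $S$. Since
$$x_k^\dagger=x_k^{-1}(1+\hat y_k)\prod_jx_j^{\max(-b_{jk},0)},$$
the two new variables differ by a unit of $Y$. The new $\hat y$-variables are given by the same formulas on both sides [FZ, Proposition 3.9].

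A cluster localization therefore carries **every** cluster torus of $Y$ onto a cluster torus of $X$. It also identifies $\mathcal O(Y)$ with the cluster algebra obtained by freezing $S$, by a *quasi-cluster isomorphism* [F].

**Remark 2.4.** We allow nonzero scalars in the units $x'_k/x_k$ and in the frozen variables. Because the $\hat y$-variables agree exactly, dividing out these scalars defines an automorphism of $Y$ that only rescales cluster variables. After composing with it, no scalars remain.

### 2.3. Braid varieties

Let $X(\beta)$ be the variety of chains of type $\beta$ with $F_0=B$ and $F_\ell=w_0B$. It is nonempty exactly when $\delta(\beta)=w_0$. There are unique regular functions $z_j$ on $X(\beta)$ such that
$$F_j=g_jB,\qquad g_j=M_{i_1}(z_1)\cdots M_{i_j}(z_j).$$

Fix a nonzero invariant symmetric form $\langle\,,\rangle$ on $\mathfrak g$. For morphisms $g,h$ from a variety to $G$, put $(g|h)=\langle g^{-1}dg\wedge dh\,h^{-1}\rangle$. Mellit's 2-form [Me] on $X(\beta)$ is
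$$\omega_\beta=\sum_{j=2}^{\ell}\big(g_{j-1}\,\big|\,M_{i_j}(z_j)\big).$$

**Theorem 2.5** ([CGGLSS]; see also [GLSB]). *Let $\delta(\beta)=w_0$.*

1. *$X(\beta)$ is smooth, irreducible and affine. Its coordinate ring is a factorial cluster algebra whose exchange matrices have full rank. The isomorphisms induced by braid moves preserve this structure.*
2. *The following are cluster tori:*
$$T(\beta)=\{(F_0,\dots,F_\ell)\text{ is generic}\},\qquad T'(\beta)=\{(F_1,\dots,F_\ell)\text{ is generic}\}.$$
3. *For a scaling of $\langle\,,\rangle$ independent of $\beta$, the form $\omega_\beta$ is the Gekhtman–Shapiro–Vainshtein form of the cluster structure, up to terms involving only frozen variables.*

The sets in (2) are the tori of two double inductive weaves. Cluster variables are irreducible [GLS], and the form in (3) is invariant under mutation [GSV]. Thus $(X(\beta),\omega_\beta)$ is a cluster variety in the sense of Definition 2.1.

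Now write $\beta=\beta'\beta''$ with $\beta'$ of length $r$. Fix $v\in W$, and put
$$C=vw_0B,\qquad \beta_1=\underline{\bar v}\,\beta',\qquad \beta_2=\beta''\,\underline{v^*}.$$
We have $\operatorname{pos}(w_0B,C)=v^*$ and $\operatorname{pos}(C,B)=\bar v$. Inserting the corresponding geodesics, a point $p\in U_{r,v}(\beta)$ gives two chains
$$P_1(p)=(C,\dots,F_0,\dots,F_r),\qquad P_2(p)=(F_r,\dots,F_\ell,\dots,C).$$
They have types $\beta_1$ and $\beta_2$, and each has opposite ends.

**Definition 2.6.** A *splicing isomorphism* is an isomorphism $U_{r,v}(\beta)\to X(\beta_1)\times X(\beta_2)$ of the form $p\mapsto(h_1(p)P_1(p),\,h_2(p)P_2(p))$, where $h_1,h_2$ are morphisms to $G$.

The map in [GKSS] is defined by translating the two chains, so it is of this kind. The next lemma is their construction, written for general $G$. For Richardson varieties see also [KWY, ES].

**Lemma 2.7.** *A splicing isomorphism exists. In particular, $U_{r,v}(\beta)$ is nonempty if and only if $\delta(\beta_1)=\delta(\beta_2)=w_0$.*

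*Proof.* The group $N_v=\dot vN^-\dot v^{-1}$ fixes $C$ and acts simply transitively on the flags opposite to $C$. Write $F_r=g\cdot vB$ with $g\in N_v$, and send $p$ to $(g^{-1}P_1(p),g^{-1}P_2(p))$. This is a chain from $C$ to $vB$ together with a chain from $vB$ to $C$. Constant translations identify such pairs with $X(\beta_1)\times X(\beta_2)$.

To invert the map, take such a pair. Let $E_1$ be the flag at the end of the segment $\underline{\bar v}$, and $E_2$ the flag at the start of the segment $\underline{v^*}$. They lie in the orbits
$$N_v\cdot B\cong N_v/(N_v\cap N),\qquad N_v\cdot w_0B\cong N_v/(N_v\cap N^-).$$
Multiplication $(N_v\cap N^-)\times(N_v\cap N)\to N_v$ is an isomorphism, so $N_v$ maps isomorphically onto the product of these two orbits. There is therefore a unique $g\in N_v$, depending regularly on the pair, with $gE_1=B$ and $gE_2=w_0B$. Translate both chains by $g$, delete the two geodesics, and concatenate. ∎

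## 3. Splicing via necklace minors

### 3.1. A reduction to one torus

For a variety $Y$, let $L(Y)$ be the span of the forms $d\log f\wedge d\log f'$ with $f,f'\in\mathcal O(Y)^\times$. The idea of recovering a seed from its torus and a 2-form comes from the construction in [GLSB].

**Proposition 3.1.** *Let $Y\hookrightarrow X$ be an open immersion of cluster varieties. Suppose that $\omega_X|_Y-\omega_Y\in L(Y)$, and that some cluster torus of $Y$ is also a cluster torus of $X$. Then the immersion is a cluster localization.*

*Proof.* Let $T=T_\Sigma=T_{\Sigma'}$ be the common torus. Since $Y$ is affine, $X\setminus Y$ is empty or of pure codimension one. It lies in $X\setminus T$, so it equals $\bigcup_{s\in S}D_s$ for some set $S$ of mutable indices.

The irreducible components of $Y\setminus T$ are the divisors $D_k\cap Y$ with $k\notin S$. They are also the divisors of the mutable variables of $\Sigma'$. This gives the bijection of indices, and shows that $x'_k/x_k$ is a unit on $Y$.

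By (2.1), the two seeds define the same vector field $\partial_k$, and contraction with it kills $L(Y)$. Hence
$$d_k\,d\log\hat y_k=d'_k\,d\log\hat y'_k .$$
Both exponent vectors are primitive in the lattice $\mathcal O(T)^\times/\mathbb C^\times$, and $d_k,d'_k>0$. So $\hat y'_k/\hat y_k$ is constant. Both functions equal $-1$ on $D_k$, so they coincide. ∎

### 3.2. Translation to polygons of flags

We now show that the hypothesis on 2-forms holds whenever one cuts a polygon of flags along a diagonal. The argument adapts Matsumoto's construction of central extensions [Ma]. Related forms on configurations of flags appear in [GoSh].

Let $Y$ be smooth and affine, and let $G(Y)$ be the group of morphisms $Y\to G$. Invariance of $\langle\,,\rangle$ gives
$$(g|h)+(gh|k)=(g|hk)+(h|k).$$
The rule $(g,\xi)(h,\xi')=(gh,\ \xi+\xi'+(g|h))$ therefore defines a central extension of $G(Y)$ by $\Omega^2(Y)$. Write $[g]=(g,0)$. On $X(\beta)$ we have
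$$[M_{i_1}(z_1)]\cdots[M_{i_\ell}(z_\ell)]=(g_\ell,\omega_\beta). \tag{3.1}$$

A *polygon over* $Y$ is a cyclic sequence of morphisms $Y\to G/B$, each lifting to $G(Y)$, in which consecutive flags have constant relative position.

**Lemma 3.2.** *One can attach to each polygon $P$ a class $\omega(P)\in\Omega^2(Y)/L(Y)$, compatibly with pullback, so that:*

1. *$\omega(P)$ is unchanged by cyclic relabelling and by translation by $G(Y)$.*
2. *If a diagonal of constant relative position cuts $P$ into $P'$ and $P''$, then $\omega(P)=\omega(P')+\omega(P'')$.*
3. *Deleting a vertex that lies on a geodesic between its two neighbours does not change $\omega(P)$.*
4. *The polygon $(F_0,\dots,F_\ell)$ over $X(\beta)$ has class $\omega_\beta$.*

*Proof.* We work in the extension modulo $L(Y)$. There $[g][h]=[gh]$ if $g$ or $h$ is constant. The same holds if $g,h\in B(Y)$, because the form on $\mathfrak b$ factors through $\mathfrak h$.

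If $g\in G(Y)$ takes values in $BwB$, write $g=b\dot wb'$ with $b,b'\in B(Y)$, and set
$$\tilde g=[b][\dot w][b'].$$
Two such factorizations differ by some $c\in B(Y)$ with $\dot w^{-1}c\dot w\in B(Y)$. Since $[c][\dot w]=[\dot w][\dot w^{-1}c\dot w]$, the element $\tilde g$ is well defined. Clearly
$$\widetilde{g^{-1}}=\tilde g^{-1},\qquad \widetilde{bgb'}=[b]\,\tilde g\,[b'].$$
If the lengths of $w$ and $w'$ add, each $b\in B(Y)$ factors as $b_1b_2$ with $b_1\in B\cap w^{-1}Bw$ and $b_2\in B\cap w'Bw'^{-1}$. Moving $b_1$ to the left and $b_2$ to the right gives
$$\tilde g\,\tilde g'=\widetilde{gg'}\qquad\text{for }g\in BwB,\ g'\in Bw'B. \tag{3.2}$$

Choose lifts $a_0,\dots,a_m=a_0$ of the vertices of $P$, and define $\omega(P)$ to be the central element
$$\widetilde{a_0^{-1}a_1}\cdot\widetilde{a_1^{-1}a_2}\cdots\widetilde{a_{m-1}^{-1}a_m}.$$
It does not depend on the lifts, by $B(Y)$-equivariance and centrality. Property (1) is immediate. Property (2) holds because the two traversals of the diagonal give inverse elements, and (3) is (3.2).

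For (4), use the lifts $g_j$. We have $\widetilde{M_i(z)}=[M_i(z)]$, and $\tilde g_\ell=[g_\ell]$ because $g_\ell\in\dot w_0B$. Now apply (3.1). ∎

### 3.3. Two moves on the first letter

Let $\beta=i\gamma$. The *rotation* is
$$\rho:X(i\gamma)\to X(\gamma i^*),\qquad (F_0,\dots,F_\ell)\mapsto M_i(z_1)^{-1}\cdot(F_1,\dots,F_\ell,\ s_iw_0B).$$
It is well defined because $e_i(z_1)$ fixes $s_iw_0B$. It is an isomorphism: the penultimate flag of a point of $X(\gamma i^*)$ equals $M_i(z)^{-1}w_0B$ for a unique $z$, and this recovers $z_1$.

If $\delta(\gamma)=w_0$, we also have the map
$$\kappa:\mathbb C^\times\times X(\gamma)\to X(i\gamma),\qquad (t,(F'_0,\dots,F'_{\ell-1}))\mapsto(B,\ f_i(t)F'_0,\dots,f_i(t)F'_{\ell-1}).$$
Here $z_1=t^{-1}$. The map $\kappa$ is an open immersion with image
$$\{z_1\ne0\}=\{F_1\neq s_iB\}=\{F_1\text{ is opposite to }w_0B\}.$$

The statement about $\rho$ in the next lemma is proved in [CGGLSS], and $\kappa$ is a form of the deletion step in [GLSB]. We include a short common proof.

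**Lemma 3.3.** *The maps $\rho$, $\rho^{-1}$ and $\kappa$ are cluster localizations.*

*Proof.* The definitions give
$$\rho(T'(i\gamma))=T(\gamma i^*),\qquad \kappa(\mathbb C^\times\times T(\gamma))=T'(i\gamma).$$
By Theorem 2.5(2) and Proposition 3.1, it remains to compare the 2-forms.

For $\rho$, insert $s_iw_0B$ between $F_\ell$ and $F_0$, and then delete $F_0$. The three steps $F_\ell\to s_iw_0B\to F_0\to F_1$ have positions $s_{i^*}$, $w_0s_i$, $s_i$, so both operations are covered by Lemma 3.2(3). The result is a translate of the rotated polygon.

For $\kappa$, cut along the diagonal from $F_1$ to $F_\ell$. One piece is a translate of the polygon of $X(\gamma)$. The other is the triangle $(B,f_i(t)B,w_0B)$. It is pulled back from the curve $\mathbb C^\times$, so its class is zero. ∎

### 3.4. Constructing the torus

Define
$$T_{r,v}(\beta)=\{p\in U_{r,v}(\beta):\ P_1(p)\text{ and }P_2(p)\text{ are generic}\}.$$
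This set depends on the reduced word chosen for $v^*$, but not on the one chosen for $\bar v$.

**Proposition 3.4.** *If $U_{r,v}(\beta)$ is nonempty, then $T_{r,v}(\beta)$ is a cluster torus of $X(\beta)$ for a suitable reduced word of $v^*$.*

*Proof.* We use induction on $r$, for all $\beta$ and $v$ at once. If $r=0$, then $B$ is opposite to $C$. So $v=e$ and $T_{0,e}(\beta)=T(\beta)$.

Let $r>0$. Write $\beta=i\gamma$ and $\beta'=i\gamma'$, and put $s=s_i$.

*Case 1: $sv<v$.* Then $\overline{sv}=\bar vs>\bar v$, and $e_i(z)$ fixes $C$. Hence
$$M_i(z_1)^{-1}C=svw_0B .$$
It follows that $\rho$ maps $U_{r,v}(\beta)$ onto $U_{r-1,sv}(\gamma i^*)$. By induction there is a reduced word $\underline{(sv)^*}$ for which $T_{r-1,sv}(\gamma i^*)$ is a cluster torus.

Use the reduced word $i^*\,\underline{(sv)^*}$ for $v^*$, and $\underline{\bar v}\,i$ for $\overline{sv}$. The geodesic from $w_0B$ to $C$ then begins with $sw_0B$. By uniqueness of geodesics,
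$$P_a(\rho(p))=M_i(z_1)^{-1}P_a(p)\qquad(a=1,2).$$
Therefore $T_{r,v}(\beta)=\rho^{-1}\big(T_{r-1,sv}(\gamma i^*)\big)$, which is a cluster torus by Lemma 3.3.

*Case 2: $sv>v$.* Then $\bar vs<\bar v$, so
$$\delta(\underline{\bar v},i,i_2,\dots,i_j)=\delta(\underline{\bar v},i_2,\dots,i_j)\qquad(1\le j\le r). \tag{3.3}$$
By Lemma 2.7, $U_{r-1,v}(\gamma)$ is nonempty. In particular $\delta(\gamma)=w_0$, so $\kappa$ is defined. Choose $\underline{v^*}$ by applying the induction hypothesis to $(\gamma,r-1,v)$.

If $P_1(p)$ is generic, then $\operatorname{pos}(C,F_1)=\bar v$. Since $\operatorname{pos}(C,sB)=\bar vs$, this forces $F_1\ne sB$. So $p=\kappa(t,p')$ for some $t$ and $p'$.

In the present case $f_i(t)$ fixes $C$. It also fixes $w_0B$, and hence the geodesic between them. Consequently
$$P_2(p)=f_i(t)P_2(p'),\qquad \operatorname{pos}(C,F_j)=\operatorname{pos}(C,F'_{j-1})\quad(1\le j\le r).$$
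Together with (3.3), this gives
$$T_{r,v}(\beta)=\kappa\big(\mathbb C^\times\times T_{r-1,v}(\gamma)\big),$$
which is a cluster torus by Lemma 3.3. ∎

We can now prove the first main theorem.

**Theorem 3.5.** *Suppose that $U=U_{r,v}(\beta)$ is nonempty, and let $\Psi$ be a splicing isomorphism. Then*
$$\Psi^{-1}:X(\beta_1)\times X(\beta_2)\to X(\beta)$$
*is a cluster localization. Consequently all three statements of Theorem 1.1 hold.*

*Proof.* Changing the reduced words for $\bar v$ and $v^*$ replaces geodesics by geodesics. This preserves splicing isomorphisms and, by Theorem 2.5(1), cluster structures. We may therefore use the word supplied by Proposition 3.4.

Genericity is $G$-invariant, so
$$\Psi^{-1}\big(T(\beta_1)\times T(\beta_2)\big)=T_{r,v}(\beta).$$
Thus one cluster torus is carried onto a cluster torus.

Now consider the polygon $(F_0,\dots,F_\ell)$ over $U$. Subdivide the edge from $F_\ell$ to $F_0$ by the geodesics through $C$, which is allowed because $v^*\bar v=w_0$ with lengths adding. Then cut along the diagonal joining the opposite flags $C$ and $F_r$. The two pieces are $P_1$ and $P_2$, so Lemma 3.2 gives
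$$\omega_\beta|_U\equiv\Psi^*(\omega_{\beta_1}+\omega_{\beta_2})\pmod{L(U)}.$$
Proposition 3.1 now applies. Finally, the necklace minors have no zeros on $T_{r,v}(\beta)\subseteq U$, so they are cluster monomials up to scalars. ∎

**Example 3.6.** Let $G=SL_3$, $\beta=(1,2,1,1,2,1)$, $r=3$ and $v=s_2$. The flag $F_3$ identifies $X(\beta)$ with the set where $\Delta_1\Delta_3\Delta_{12}\Delta_{23}\neq0$. The necklace minors are $\Delta_1$ and $\Delta_{13}$.

The induction uses $\kappa,\rho,\kappa$ in that order. Here $\beta_1=(2,1,1,2,1)$ and $\beta_2=(1,2,1,1)$, and the corresponding braid varieties are tori of dimensions 2 and 1. The variable being frozen is $\Delta_{13}$, up to a unit. Taking $v=s_1$ instead freezes $\Delta_2$, its partner in the exchange relation
$$\Delta_2\Delta_{13}=\Delta_1\Delta_{23}+\Delta_3\Delta_{12}.$$

## 4. Boundary strata via freezing

The formula for $\kappa$ also makes sense at $t=0$, where $F_1=F_0$. In this section we study cluster monomials near $t=0$. To do so, we need to know the 2-form exactly, and not only modulo units.

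### 4.1. The frozen directions have a common sign

Let $\beta=i\gamma$ with $\delta(\gamma)=w_0$. Take a seed of $X(\gamma)$ and adjoin $t$. Let $\Sigma$ be the matching seed of $X(\beta)$, with newly frozen set $S$. Every Laurent monomial in $\Sigma$ is a power of $t$ times a function of $p'\in X(\gamma)$. For mutable $k\notin S$, the function $\hat y_k$ does not involve $t$.

**Lemma 4.1.** *The exponents of $t$ in the $\hat y_s$, for $s\in S$, are all positive or all negative.*

*Proof.* Put $z=z_1=t^{-1}$, and use primes for the coordinates and lifts of $p'$. Define $B$-valued maps $b_j$ by $g_j=f_i(t)g'_{j-1}b_j$. Then
$$b_1=\varphi_i\begin{pmatrix}z&-1\\0&t\end{pmatrix},\qquad b_{j-1}M_{i_j}(z_j)=M_{i_j}(z'_{j-1})\,b_j\quad(j\geq2).$$
For $j\geq 2$, the second equation shows that $b_j\in B\cap s_{i_j}Bs_{i_j}$. It also shows that the $H$-component of $b_j$ is the $s_{i_j}$-conjugate of that of $b_{j-1}$. Hence the $H$-component of $b_\ell$ is $\mu(z)$ for some coroot $\mu$.

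Three kinds of cocycle term vanish:

- $(f_i(t)|b_1)=0$, because both maps depend only on $t$.
- $(b_{j-1}|M_{i_j}(z_j))=0$, because $\langle\mathfrak b,\mathfrak g_{\alpha_{i_j}}\rangle=0$.
- $(M_{i_j}(z'_{j-1})|b_j)=0$, because $\mathfrak g_{-\alpha_{i_j}}$ is orthogonal to the Lie algebra of $B\cap s_{i_j}Bs_{i_j}$.

In the extension by $\Omega^2$ we may therefore move $[b_1]$ to the right end of the product (3.1). This gives
$$\omega_\beta=\omega_\gamma+(f_i(t)\,|\,g'_{\ell-1})+(f_i(t)g'_{\ell-1}\,|\,b_\ell).$$
The middle term is zero because $g'_{\ell-1}\in B^-\dot w_0$.

Let $h$ and $h'$ be the $H$-components of $\dot w_0^{-1}g_\ell$ and $\dot w_0^{-1}g'_{\ell-1}$. Then $h=h'\mu(z)$, and the last term equals $\langle d\log h',\mu\rangle\wedge d\log z$. Thus
$$\omega_\beta=\omega_\gamma+\eta\wedge d\log z,\qquad \eta=\langle d\log h,\mu\rangle .$$

Let $\nu=t\,\partial/\partial t$. Since $h'$ does not depend on $t$, we have $\eta(\nu)=-\langle\mu,\mu\rangle$. Since $h$ is a morphism from all of $X(\beta)$ to $H$, (2.1) gives $\eta(\partial_s)=0$. Therefore
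$$d_s\cdot\nu(\log\hat y_s)=\omega_\beta(\partial_s,\nu)=\langle\mu,\mu\rangle\operatorname{ord}_{D_s}z .$$
The function $z$ vanishes on every $D_s$ with $s\in S$, and the lemma follows. ∎

### 4.2. From freezing to restriction

In any seed, every cluster monomial has an expansion $x^gF(\hat y)$, where $F$ is a polynomial with constant term 1 [FZ, GHKK]. We use the following property of Qin's freezing operator. See also [CL, Mu] for the underlying behaviour of $g$-vector cones.

**Theorem 4.2** ([Q]). *Let $\Sigma$ be a seed whose exchange matrix has full rank, and let $S$ be a set of mutable indices. Suppose $x^gF(\hat y)$ is the expansion in $\Sigma$ of a cluster monomial from any seed. Then setting $\hat y_s=0$ for $s\in S$ gives a cluster monomial of the cluster algebra obtained by freezing $S$.*

Let $\gamma$ be obtained from $\beta$ by deleting its $j$th letter, and assume that $\delta(\gamma)=w_0$. Let $X_j(\beta)$ be defined like $X(\beta)$, except that $F_{j-1}=F_j$ is allowed. It is the disjoint union of the open set $X(\beta)$ and a closed copy of $X(\gamma)$.

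**Theorem 4.3.** *The set $X(\beta)$ is dense in $X_j(\beta)$. For every cluster torus $T$ of $X(\beta)$, there is a cluster torus $T_0$ of $X(\gamma)$ with the following property. A section of a line bundle on $X_j(\beta)$ with no zeros on $T$ either vanishes identically on $X(\gamma)$ or has no zeros on $T_0$.*

*Proof.* If $j>1$, the formula for $\rho$ gives an isomorphism from $X_j(\beta)$ to the variety $X_{j-1}$ of the rotated word. It restricts to a rotation on each of the two pieces. By Lemma 3.3 we may assume $j=1$.

The map $\kappa$ then extends to an open immersion $\mathbb C\times X(\gamma)\to X_1(\beta)$, with $X(\gamma)=\{t=0\}$. This proves density.

For nonzero $f\in\mathcal O(X(\beta))$, let $\operatorname{lc}(f)\in\mathcal O(X(\gamma))$ be the coefficient of the lowest power of $t$ in $\kappa^*f$. The map $\operatorname{lc}$ is multiplicative.

Take $\Sigma$ and $S$ as in §4.1. Negating all exchange matrices inverts the $\hat y$-variables and leaves the clusters unchanged. So by Lemma 4.1 we may assume that every $\hat y_s$, $s\in S$, has positive degree in $t$.

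Let $f$ be the product of the mutable variables in the seed of $T$, and expand it in $\Sigma$. Its lowest term in $t$ is obtained by setting $\hat y_s=0$ for $s\in S$. By Theorem 4.2 and Lemma 3.3, this term is a cluster monomial of $\mathbb C^\times\times X(\gamma)$, up to a scalar. Hence $\operatorname{lc}(f)$ has no zeros on some cluster torus $T_0$ of $X(\gamma)$.

Every regular function $f'$ with no zeros on $T$ divides a power of $f$. So $\operatorname{lc}(f')$ also has no zeros on $T_0$.

Finally, let $\sigma$ be a section with no zeros on $T$. The varieties $X(\beta)$ and $\mathbb C\times X(\gamma)$ are factorial, so the bundle has trivializing sections $\epsilon$ and $\epsilon'$ over them. On the overlap, $\epsilon=t^m a\,\epsilon'$ for some integer $m$ and some unit $a$ of $X(\gamma)$. Write $\sigma=f'\epsilon$. The restriction of $\sigma$ to $t=0$ is then either zero or $a\operatorname{lc}(f')\,\epsilon'$. ∎

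## 5. Application to Special Cases

### 5.1. Open Richardson varieties

For $u\le w$, let $R_{u,w}=(BwB\cap B^-uB)/B$. Put $r=\ell(w)$. The flag $F_r$ gives an isomorphism
$$X(\underline w\ \underline{u^{-1}w_0})\cong R_{u,w},$$
and we give $R_{u,w}$ the resulting cluster structure, as in [CGGLSS].

**Corollary 5.1.** *Let $u\le v\le w$. There is a cluster localization*
$$R_{v,w}\times R_{u,v}\hookrightarrow R_{u,w}$$
*whose image is the set where all the $\Delta_{v\varpi_i}$ are nonzero.*

*Proof.* Here $\beta_1=\underline{\bar v}\,\underline w$ and $\beta_2=\underline{u^{-1}w_0}\,\underline{v^*}$. Rotations turn $\beta_1$ into $\underline w\,\underline{v^{-1}w_0}$, and inverse rotations turn $\beta_2$ into $\underline v\,\underline{u^{-1}w_0}$. So $X(\beta_1)\cong R_{v,w}$ and $X(\beta_2)\cong R_{u,v}$, and both are nonempty. Apply Lemma 2.7, Lemma 3.3 and Theorem 3.5. ∎

**Corollary 5.2.** *Theorem 1.2 holds.*

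*Proof.* Bruhat intervals are graded, so we can pass from $[u,w]$ to $[u',w']$ by changing one endpoint by one cover at a time. It is enough to treat one such step.

By the subword property, that step deletes a single letter, say the $j$th, from $\beta=\underline w\,\underline{u^{-1}w_0}$, and leaves both halves reduced. The flag $F_r$ defines a morphism $X_j(\beta)\to G/B$, whose image lies in $\overline{R_{u,w}}$ by density. It identifies the two pieces of $X_j(\beta)$ with $R_{u,w}$ and $R_{u',w'}$. Pull the section back and apply Theorem 4.3. ∎

**Corollary 5.3.** *For any $v\in W$ and any $u\le w$, those minors $\Delta_{v\varpi_i}$ that are not identically zero on $R_{u,w}$ are cluster monomials in a common seed. In particular, every extremal Plücker coordinate is zero or a cluster monomial on every open Richardson variety.*

*Proof.* For $R_{e,w_0}$ this is Corollary 5.1. The general case follows from Corollary 5.2. ∎

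### 5.2. Matrices and Grassmann necklaces

Let $G=SL_{m+n}$ and $w=c^m$, where $c$ is the long cycle. The Schubert cell $BwB/B$ is the space of $m\times n$ matrices. Its positroid strata are the $R_{u,w}$, indexed by the restricted permutations $u\le w$.

By the classical form of [CF, Theorem 1.2], the functions $\Delta_{v\varpi_k}/\Delta_{w\varpi_k}$ are, up to scalars, the minors in the Grassmann necklace of the stratum indexed by $v$. Corollary 5.1 therefore takes the following form.

**Corollary 5.4.** *Let $u\le v\le c^m$. The minors in the Grassmann necklace of $v$ are cluster monomials in a single seed of the larger stratum $R_{u,c^m}$. Inverting them amounts to freezing variables in that seed, and the result is quasi-cluster isomorphic to $R_{v,c^m}\times R_{u,v}$.*

**Remark 5.5.** The letters at which Case 1 of Proposition 3.4 occurs form the leftmost reduced subword for $v$ in $\beta'$. For the rectangular word of $c^m$, these are the black squares of the Cauchon diagram of $v$ [P, §19]. So the diagram from which [CF] read off the necklace also constructs the seed: one applies $\rho$ at each black square and $\kappa$ at each white square.

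**Remark 5.6.** Corollary 5.1 is a commutative counterpart, for Richardson varieties, of the expectation in [FY, §2.4]. We make no claim here about the quantized algebras.
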